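# The minimax Wasserstein rate for Gaussian location mixtures with any number of components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doss, Wu, Yang and Zhou found the minimax rate for estimating the mixing distribution of a $k$-component Gaussian location mixture in $\mathbb R^d$ when $k$ is fixed, and asked what happens when $k$ grows. We determine the rate for all $k$, $d$ and $n$ simultaneously, up to constants that depend only on the radius of the centers. The main tool is a sharp, dimension-free comparison between moments and Wasserstein distance for sparse measures.

## 1. Introduction

Fix $R>0$. We observe $n$ independent samples from $\Gamma*N(0,I_d)$. Here $\Gamma$ is a probability measure supported on at most $k$ points of the ball of radius $R$ in $\mathbb R^d$. We allow $k=\infty$, meaning that $\Gamma$ is arbitrary on the ball. The minimax risk is
$$\mathcal R(k,d,n)=\inf_{\hat\Gamma}\sup_\Gamma\ \mathbb E\,W_1(\hat\Gamma,\Gamma).$$

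### Previous results

For $d=1$ and fixed $k$, Heinrich and Kahn [HK] found the rate $n^{-1/(4k-2)}$. Wu and Yang [WY] proved the upper bound $O(k^{3/2}n^{-1/(4k-2)})$ for $d=1$. They also showed that the one-dimensional rate is $\log\log n/\log n$ when $k$ is at least a suitable multiple of $\log n/\log\log n$.

The main theorem of Doss, Wu, Yang and Zhou [DWYZ, Theorem 1.1] gives, for $d\le n$,
$$c_k\Big[(d/n)^{1/4}+n^{-1/(4k-2)}\Big]\le \mathcal R(k,d,n)\le C\Big[\sqrt k\,(d/n)^{1/4}+k^5n^{-1/(4k-2)}\Big].\tag{1}$$
The upper bound is vacuous once $k^{20k-10}\ge n$. Their Section 6 poses the case of growing $k$ in high dimensions as an open direction.

Later work gives faster algorithms [FL], polynomial-time density estimation [HC, DD], and fixed-$k$ rates with unknown covariance [Bu]. To my knowledge, the dependence of $\mathcal R$ on $k$ has remained open.

### New results

Define $L=L_n\ge1$ by $L^{2L-1}=n$, so that $L\sim \log n/(2\log\log n)$. Put
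$$\rho(k,d,n)=\begin{cases}k^{-1/2}\,n^{-1/(4k-2)},&k\le L,\\[4pt] \dfrac{\min\{d,\ \log(ek/L)\}}{L},&k>L.\end{cases}$$
The two expressions agree at $k=L$.

**Theorem 1.** For all $2\le k\le\infty$, $d\ge1$ and $n\ge1$,
$$\mathcal R(k,d,n)\asymp \min\Big\{1,\ \sqrt{\min(k,d)}\,\Big(\frac dn\Big)^{1/4}+\rho(k,d,n)\Big\},$$
with constants depending only on $R$.

This improves (1) in the following ways.

- For $k\le L$, the factor $k^5$ becomes $k^{-1/2}$, which is optimal. This also improves the upper bound of [WY] for $d=1$.
- The factor $\sqrt k$ in the first term of (1) is necessary when $d\ge k$.
- For $k>L$ there is a regime with no one-dimensional analogue. The term $\rho$ keeps growing like $\log(ek/L)/L$ until it reaches the nonparametric value $d/L$.
- Uniformly consistent estimation is possible if and only if $\min(k,d)^2d=o(n)$ and $\min(d,\log k)=o(\log n/\log\log n)$.

The result is statistical. We do not claim a running time polynomial in $k$.

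For a signed measure $\sigma$, write
$$M_j(\sigma)=\int x^{\otimes j}d\sigma,\qquad \Delta_\ell(\sigma)=\max_{0\le j\le\ell}\|M_j(\sigma)\|,$$
where $\|\cdot\|$ is the Frobenius norm. Let $\mathcal G_{k,d}$ be the set of probability measures supported on at most $k$ points of the unit ball of $\mathbb R^d$. Theorem 1 rests on the following inequalities.

**Theorem 2.** There is an absolute constant $C$ with the following properties. Let $k\ge2$, $\Gamma,\Gamma'\in\mathcal G_{k,d}$ and $\sigma=\Gamma-\Gamma'$.

(a) If $2\le\ell\le k$ is an integer and $\Delta_\ell(\sigma)\le\ell^{-2\ell}$, then
$$W_1(\Gamma,\Gamma')\le C\,\frac{\min\{d,\log(ek/\ell)\}}{\ell}.$$

(b) If $k<\infty$, $0<t\le1$, and $\|M_j(\sigma)\|\le k^{j/2}(t/\sqrt k)^{2k-1}$ for all $j\le 2k-1$, then $W_1(\Gamma,\Gamma')\le Ct/k$.

Section 6 shows that both bounds, capped at $1$, are attained up to constants. The bound $d/\ell$ is of classical Jackson type [NS, KV]. The bound $\log(ek/\ell)/\ell$ and part (b) are the new statements.

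**Method.** Smoothing and interpolation give a bound proportional to the dimension (Section 2). A Johnson–Lindenstrauss projection would reduce the dimension to $\log k$, which is too large for a sharp result. We show that near-agreement of $\ell$ moments forces the essential support of $\sigma$ to have few secant directions (Section 3). A projection to $O(\log(ek/\ell))$ dimensions then suffices.

**Conventions.** We divide the data by $R$. Thus $\Gamma\in\mathcal G_{k,d}$, and the data have law $P_\Gamma=\Gamma*N(0,\tau^2I)$ with $\tau=1/R$. The constants $c,C>0$ may change from line to line. They are absolute in Sections 2–4 and may depend on $R$ afterwards. For a linear map $\Pi$, the pushforward of $\sigma$ is $\Pi\sigma$.

## 2. An interpolation inequality

The next lemma combines band-limited smoothing, as in [RW], with Kergin interpolation in Micchelli's form [M].

**Lemma 3.** Let $\nu,\nu'$ be compactly supported probability measures on $\mathbb R^m$, and let $\mu=\nu-\nu'$. For all $T>0$ and all nodes $z_0,\dots,z_\ell\in\mathbb R^m$,
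$$W_1(\nu,\nu')\le \frac{Cm}{T}+\frac{2T^\ell}{(\ell+1)!}\sup_{y\in\operatorname{supp}\mu}\prod_{i=0}^\ell|y-z_i|+\frac1T\sum_{j=1}^\ell\frac{(\sqrt m\,T)^j}{j!}\,\Delta_j(\mu)\prod_{i<j}(1+|z_i|).$$

*Proof.* Fix a Schwartz probability density on $\mathbb R$ whose Fourier transform is supported in $[-1,1]$. Let $Y_1,\dots,Y_m$ be independent with this density, and let $\psi$ be the density of $(\sqrt m/T)(Y_1,\dots,Y_m)$. Then $\hat\psi$ is supported in the ball of radius $T$, and $\int|y|\psi(y)\,dy\le Cm/T$.

Let $f$ be 1-Lipschitz and put $g=f*\psi$, so that $|f-g|\le Cm/T$. Bernstein's inequality says that $\|\partial_uF\|_{L^1}\le T\|F\|_{L^1}$ when $|u|=1$ and $\hat F$ is supported in that ball. Putting one derivative on $f$ and the others on $\psi$ gives
$$|\partial_{u_1}\cdots\partial_{u_j}g|\le T^{j-1}\qquad(j\ge1,\ |u_i|=1).\tag{2}$$

Define the order-$j$ tensor $g[z_0,\dots,z_j]=\int D^jg(\sum_i t_iz_i)\,dt$. The integral is over the standard simplex, with total mass $1/j!$. By the fundamental theorem of calculus,
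$$g[z_0,\dots,z_{j-1},y]-g[z_0,\dots,z_j]=g[z_0,\dots,z_j,y](y-z_j,\,\cdot\,).$$
Iterating this identity gives
$$g(y)=\sum_{j=0}^{\ell}g[z_0,\dots,z_j](y-z_0,\dots,y-z_{j-1})+g[z_0,\dots,z_\ell,y](y-z_0,\dots,y-z_\ell).$$

Integrate against $\mu$. The term $j=0$ vanishes. By (2), the remainder is at most $T^\ell\prod_i|y-z_i|/(\ell+1)!$ pointwise, and $\|g[z_0,\dots,z_j]\|\le m^{j/2}T^{j-1}/j!$. Expanding the tensor product shows that
$$\Big\|\int\bigotimes_{i<j}(y-z_i)\,d\mu(y)\Big\|\le\Delta_j(\mu)\prod_{i<j}(1+|z_i|).$$
Kantorovich duality finishes the proof. ∎

## 3. The structure of sparse measures with small moments

For a polynomial $p(x)=\sum_j\langle A_j,x^{\otimes j}\rangle$ with symmetric tensors $A_j$, put $\|p\|_*=\sum_j\|A_j\|$. Symmetrization does not increase the Frobenius norm, so $\|pq\|_*\le\|p\|_*\|q\|_*$. Also $|p|\le\|p\|_*$ on the unit ball, and
$$\Big|\int p\,d\sigma\Big|\le\|p\|_*\,\Delta_{\deg p}(\sigma).$$
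In one variable, $\|p\|_*$ is the sum of the absolute values of the coefficients.

**Lemma 4** (Bang [Ba]). For vectors $u_1,\dots,u_J$ in a nonzero Euclidean space, there is a unit vector $w$ with $|\langle w,u_i\rangle|\ge|u_i|/J$ for all $i$.

*Proof.* We may assume $|u_i|=1$. Choose signs $\epsilon_i$ maximizing the norm of $z=\sum\epsilon_iu_i$. The inequality $|z|\ge|z-2\epsilon_iu_i|$ gives $\epsilon_i\langle z,u_i\rangle\ge1$. Since $|z|\le J$, we can take $w=z/|z|$. ∎

**Lemma 5.** Take at most $s$ distinct nodes in $[-1,1]$, and let $0<\varrho\le1$. Suppose $\phi$ is holomorphic near the union of the closed discs of radius $\varrho$ about the nodes, bounded by $F$ on that union, and real at the nodes. Then $\phi$ has a real interpolating polynomial $Q$ with $\deg Q<s$ and $\|Q\|_*\le F(4/\varrho)^s$.

*Proof.* The boundary of the union has length at most $2\pi s\varrho$ and is at distance at least $\varrho$ from every node. Cauchy's formula therefore bounds each divided difference of order $i$ by $sF\varrho^{-i}$. Newton's formula gives $\|Q\|_*\le sF\sum_{i<s}(2/\varrho)^i\le F(4/\varrho)^s$. ∎

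For the rest of this section, $\sigma=\Gamma-\Gamma'$ is a difference of probability measures supported on a subset $S$ of the unit ball. We assume
$$|S|\le N,\qquad 1\le\ell\le N,\qquad \Lambda\ge\max(N,10),\qquad \Delta_\ell(\sigma)\le\Lambda^{-\ell}.\tag{3}$$

Join two points of $S$ if their distance is at most $\Lambda^{-5}$, and call the connected components *clusters*. Every cluster has diameter at most $\Lambda^{-4}$. A cluster $K$ is *heavy* if $|\sigma(K)|>3\Lambda^{-5}$. Let $S_*$ be the union of the heavy clusters.

The next proposition is the key step. It is a quantitative counterpart of a phenomenon from Cayley–Bacharach theory: small sets that carry a linear relation on polynomials of high degree must lie in special position (see [LU]).

**Proposition 6.** Assume (3). Let $j\ge1$, $\eta=\Lambda^{-5j}$ and $v(x)=2^{-j/2}(1,x)^{\otimes j}$. There is a linear subspace $V$ with $\dim V\le165jN/\ell$ such that every heavy cluster contains a point $x$ with $\operatorname{dist}(v(x),V)\le\eta$.

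*Proof.* We have $|v(x)|\le1$ on the unit ball. The polynomial $x\mapsto\langle w,v(x)\rangle$ has degree at most $j$. Its norm $\|\cdot\|_*$ is at most $|w|$, by Cauchy–Schwarz over the $2^j$ blocks of $w$.

*Step 1: the subspace.* Put $r=\lceil165jN/\ell\rceil$. Call $B\subset S$ *independent* if each $v(b)$, $b\in B$, is at distance at least $\eta^3$ from the span of $v(B\setminus\{b\})$. Choose a maximal family $B_1,\dots,B_s$ of disjoint independent sets of size $r$, and let $S_0$ be the rest of $S$. Since $sr\le N$,
$$165js\le\ell.\tag{4}$$

Choose $A\subset S_0$ with $|A|\le r$ that maximizes $\eta^{-3|A|}\operatorname{vol}(A)$. Here $\operatorname{vol}(A)$ is the volume of the parallelepiped spanned by $v(A)$, and $\operatorname{vol}(\emptyset)=1$. Deleting a point cannot increase this quantity, so $A$ is independent. By maximality of the family, $|A|<r$. Adding a point cannot increase the quantity either. Hence $V=\operatorname{span}v(A)$ satisfies
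$$\dim V\le r-1\le165jN/\ell,\qquad \operatorname{dist}(v(x),V)\le\eta^3\quad(x\in S_0).$$

Let $K$ be a cluster with $\operatorname{dist}(v(x),V)>\eta$ for all $x\in K$. We must show that $K$ is not heavy. Note that $K\cap S_0=\emptyset$, so $s\ge1$. We will construct a polynomial close to $\mathbf 1_K$ on $S$.

*Step 2: partitions of unity.* For each $i$, the dual basis to $v(B_i)$ consists of vectors of length at most $\eta^{-3}$. It gives polynomials $q_b$, $b\in B_i$, of degree at most $j$ with $q_b(b')=\mathbf 1\{b=b'\}$ for $b'\in B_i$. Add $1-\sum_{b\in B_i}q_b$, which vanishes on $B_i$, to one of them. Then
$$\sum_{b\in B_i}q_b\equiv1,\qquad\sum_{b\in B_i}\|q_b\|_*\le1+2N\eta^{-3}\le\eta^{-4}.\tag{5}$$

*Step 3: interpolation at one point of each $B_i$.* Apply Lemma 4 in $V^\perp$ to the projections of $v(x)$, $x\in K$. This gives a polynomial $\lambda(x)=\langle w,v(x)\rangle$ with
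$$\|\lambda\|_*\le1,\qquad|\lambda|\ge\eta/N\ge2\eta^2\ \text{ on }K,\qquad|\lambda|\le\eta^3\ \text{ on }S_0.$$
Lemma 4 also gives a unit vector $\theta$ with $|\langle\theta,x-y\rangle|\ge\Lambda^{-7}>2\eta^2$ for all $x\in K$ and $y\in S\setminus K$.

Fix $\mathbf b=(b_1,\dots,b_s)\in B_1\times\dots\times B_s$. Apply Lemma 5 twice with $\varrho=\eta^2$, first to $z^{-11s}$ and then to a locally constant function. We obtain polynomials $Q_1,Q_2$ of degree less than $s$ such that

- $Q_1(\lambda(b_i))=\lambda(b_i)^{-11s}$ whenever $b_i\in K$, and $\|Q_1\|_*\le\eta^{-25s}$;
- $Q_2(\langle\theta,b_i\rangle)=\mathbf 1_K(b_i)$ for all $i$, and $\|Q_2\|_*\le\eta^{-3s}$.

Put $h_{\mathbf b}(x)=\lambda(x)^{11s}Q_1(\lambda(x))Q_2(\langle\theta,x\rangle)$. Then $h_{\mathbf b}(b_i)=\mathbf 1_K(b_i)$ for all $i$, and
$$\deg h_{\mathbf b}\le13js,\qquad\|h_{\mathbf b}\|_*\le\eta^{-28s},\qquad|h_{\mathbf b}|\le\eta^{33s-28s}=\eta^{5s}\ \text{ on }S_0.$$

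*Step 4: gluing.* Define
$$p=\sum_{\mathbf b}h_{\mathbf b}\prod_{i=1}^sq_{b_i}.$$
At a point $x\in B_i$, only tuples with $b_i=x$ contribute. Since $\sum_{\mathbf b}\prod_iq_{b_i}\equiv1$, we get $p(x)=\mathbf 1_K(x)$. Thus $p=\mathbf 1_K$ on $S\setminus S_0$.

By (5), $\|p\|_*\le\eta^{-32s}$, and $|p|\le\eta^s$ on $S_0$. By (4), $\deg p\le14js\le\ell$ and $\Lambda^{-\ell}\le\eta^{33s}$. Therefore
$$|\sigma(K)|\le\Big|\int p\,d\sigma\Big|+2\eta^s\le3\eta^s\le3\Lambda^{-5},$$
and $K$ is not heavy. ∎

Write $\mathcal N(U,\beta)$ for the Euclidean covering number of a set $U$ at radius $\beta$.

**Lemma 7.** Assume (3), and let
$$U=\Big\{\frac{x-y}{|x-y|}:\ x,y\in S_*,\ |x-y|\ge\Lambda^{-2}\Big\}.$$
Then $\mathcal N(U,\beta)\le C(N/\ell)^4\beta^{-8}$ for $0<\beta\le1$.

*Proof.* If $\beta<16\Lambda^{-2}$, then $|U|\le\Lambda^2\le16/\beta$, which suffices. Otherwise we use a tensor-power rank argument in the style of [A].

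Choose a maximal family $u_1,\dots,u_J\in U$ with $|u_a\pm u_b|\ge\beta$ for $a\ne b$ and both signs. Then $\mathcal N(U,\beta)\le2J$. Apply Proposition 6 with $j=\lceil8\beta^{-2}\log(eJ)\rceil$.

Replace each of the two points defining $u_a$ by a point of the same cluster whose image under $v$ is within $\eta$ of $V$. The new points $x_a,y_a$ satisfy $|x_a-y_a|\ge\Lambda^{-2}/2$. Their direction $u_a'$ satisfies $|u_a'-u_a|\le4\Lambda^{-2}\le\beta/4$. Hence $|\langle u_a',u_b'\rangle|\le1-\beta^2/8$ for $a\ne b$. The Gram matrix of the unit vectors $w_a=(u_a')^{\otimes j}$ therefore has operator norm at most $1+Je^{-j\beta^2/8}\le2$.

The linear map $(\alpha,x)\otimes(\alpha',y)\mapsto\alpha'x-\alpha y$ has norm $\sqrt2$. Taking its $j$-th tensor power shows that $(x-y)^{\otimes j}=\mathcal A(v(x)\otimes v(y))$ for a linear map $\mathcal A$ of norm at most $2^{3j/2}\le3^j$. With $E=\mathcal A(V\otimes V)$, we get
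$$\operatorname{dist}(w_a,E)\le2\eta\cdot3^j(2\Lambda^2)^j\le\tfrac12.$$
Let $\Pi_E$ be the orthogonal projection onto $E$. Then
$$\tfrac34J\le\sum_a|\Pi_Ew_a|^2\le2\dim E\le2(165jN/\ell)^2\le C(N/\ell)^2\beta^{-4}\log^2(eJ).$$
Since $\log^2(eJ)\le C\sqrt J$, the claim follows. ∎

**Lemma 8.** Assume (3). Let $\Pi$ be a linear map of operator norm at most $\Lambda$ such that
$$|x-y|\le2|\Pi x-\Pi y|+\Lambda^{-2}\qquad(x,y\in S_*).$$
Then $W_1(\Gamma,\Gamma')\le2W_1(\Pi\Gamma,\Pi\Gamma')+1/\Lambda$.

*Proof.* Let $f$ be 1-Lipschitz with $f(0)=0$. Put $F(z)=\min_{x\in S_*}\{f(x)+2|z-\Pi x|\}$, or $F=0$ if $S_*$ is empty. Then $F$ is 2-Lipschitz.

The function $g=f-F\circ\Pi$ satisfies $|g|\le\Lambda^{-2}$ on $S_*$. It is $3\Lambda$-Lipschitz, and $|g|\le7\Lambda$ on the unit ball. For a cluster $K$ that is not heavy,
$$\Big|\int_Kg\,d\sigma\Big|\le7\Lambda\cdot3\Lambda^{-5}+3\Lambda\cdot\Lambda^{-4}\,|\sigma|(K).$$
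Summing over all clusters gives $|\int g\,d\sigma|\le2\Lambda^{-2}+27\Lambda^{-3}\le1/\Lambda$. Now apply Kantorovich duality. ∎

## 4. Proof of Theorem 2

When $k<\infty$, let $S$ be the union of the two supports and put $N=2k$. By restricting to the span of $S$, we may assume $d\le N$.

### Part (b)

We first reduce to bounded dimension. This is needed only if $k\ge4$. Put $\Lambda=(\sqrt k/t)^4$ and $\ell=\lfloor k/4\rfloor\ge k/8$. Then
$$\Delta_\ell(\sigma)\le k^{(k-1)/2}(t/\sqrt k)^{2k-1}\le(t/\sqrt k)^k\le\Lambda^{-\ell},$$
so (3) holds.

Apply Proposition 6 with $j=1$. Let $E\subset\mathbb R^d$ be the image of $V$ under deletion of the first coordinate. Then $\dim E\le2640$, and every point of $S_*$ is within $2\Lambda^{-4}$ of $E$. Lemma 8 therefore applies to the orthogonal projection onto $E$, with error $1/\Lambda\le t/k$. This projection does not increase the norms of the moment tensors.

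It remains to prove (b) in dimension $m\le2640$. Apply Lemma 3 with $2k$ nodes that list all the atoms, with repetitions if necessary. The middle term vanishes. Take $T=k/(2e\sqrt m\,t)$ and write $\zeta=\sqrt k/(et)$. The last term is at most $1/T$ times
$$(t/\sqrt k)^{2k-1}\sum_{j=1}^{2k-1}\frac{(k\zeta)^j}{j!}\le e^k\Big(\frac t{\sqrt k}\max(1,\zeta)\Big)^{2k-1}\le e^k\max(k^{-1/2},e^{-1})^{2k-1}\le C.$$
Hence $W_1(\Gamma,\Gamma')\le C/T\le Ct/k$. ∎

### Part (a)

A random projection has a large operator norm, so it could in principle inflate small moments. Sparsity limits this effect.

**Lemma 9.** Let $\sigma$ be a signed measure supported on at most $N$ points. Let $\Pi=G/\sqrt m$, where $G$ is an $m\times d$ standard Gaussian matrix. Then, for $j\ge1$,
$$\mathbb E\|M_j(\Pi\sigma)\|^2\le N(2j)^j\|M_j(\sigma)\|^2.$$

*Proof.* By Wick's formula, the second moment of each of the $m^j$ entries of $M_j(\Pi\sigma)$ is $m^{-j}$ times a sum of at most $(2j-1)!!\le(2j)^j$ terms. Each term has the form
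$$\iint|x|^{2b}|y|^{2b}\langle x,y\rangle^{j-2b}\,d\sigma(x)d\sigma(y)=\Big\|\int|x|^{2b}x^{\otimes(j-2b)}d\sigma\Big\|^2.$$
For a unit tensor $A$, the number $\int|x|^{2b}\langle A,x^{\otimes(j-2b)}\rangle d\sigma$ is the trace of the matrix
$$\int\langle A,x^{\otimes(j-2b)}\rangle\,x^{\otimes b}(x^{\otimes b})^\top d\sigma.$$
This matrix has rank at most $N$ and Frobenius norm at most $\|M_j(\sigma)\|$. So each term is at most $N\|M_j(\sigma)\|^2$. ∎

Since $W_1\le2$, we may assume $\ell\ge4$.

*The bound $Cd/\ell$.* We may assume $d\le\ell$. Apply Lemma 3 with all nodes zero and $T=\ell/10$. The last two terms are at most $2(e/10)^\ell$ and $T^{-1}e^T\ell^{-3\ell/2}$. Both are $O(1/\ell)$. This argument also covers $k=\infty$.

*The bound $C\log(ek/\ell)/\ell$.* Let $m=\lceil C_1\log(eN/\ell)\rceil$, where $C_1\ge2$ is a large absolute constant. We may assume $m\le\ell$. Then $N\le\ell e^{m/2}\le e^{2\ell}$.

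If $N\le\ell^2$, then (3) holds with $\Lambda=\ell^2$, and we take $U$ from Lemma 7. If $N>\ell^2$, let $U$ consist of all directions $(x-y)/|x-y|$ with $x\ne y$ in $S$. In that case $|U|\le N^2\le(N/\ell)^4$. So the covering bound of Lemma 7 holds in both cases.

Let $\Pi$ be as in Lemma 9. The matrix deviation inequality and Dudley's inequality [V, Theorems 9.1.1 and 8.1.3] give
$$\mathbb E\sup_{u\in U}\big||\Pi u|-1\big|\le\frac C{\sqrt m}\int_0^1\sqrt{\log\mathcal N(U,\beta)}\,d\beta\le C\sqrt{\frac{\log(eN/\ell)}m}\le\frac1{20}.$$
(This step is unnecessary if $U$ is empty.) For $|x|\le1$, Gaussian concentration gives
$$\mathbb E(|\Pi x|-2)_+\le\int_1^\infty e^{-mu^2/2}du\le e^{-m/2}\le\ell/N.$$
By Markov's inequality and Lemma 9, each of the following events has probability at least $0.9$:

1. $|\Pi u|\ge1/2$ for all $u\in U$;
2. $\|\Pi\|^2\le10N$;
3. $\sum_{x\in S}(|\Pi x|-2)_+\le10\ell$;
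4. $\Delta_\ell(\Pi\sigma)^2\le10\ell N(2\ell)^\ell\ell^{-4\ell}$, which implies $\Delta_\ell(\Pi\sigma)\le C^\ell\ell^{-3\ell/2}$.

Fix $\Pi$ satisfying all four. Then
$$W_1(\Gamma,\Gamma')\le2W_1(\Pi\Gamma,\Pi\Gamma')+\ell^{-2}.$$
For $N\le\ell^2$ this follows from Lemma 8. For $N>\ell^2$ it holds because $\Pi|_S$ has a 2-Lipschitz inverse.

Let $z_0,\dots,z_\ell$ be the $\ell+1$ points of $\Pi S$ of largest norm, padded with zeros if there are fewer. By event 3 and the AM–GM inequality, $\prod_i(1+|z_i|)\le13^{\ell+1}$. Every $y\in\Pi S$ is either a node or satisfies $|y|\le\min_i|z_i|$. Hence $\prod_i|y-z_i|\le26^{\ell+1}$.

Lemma 3 with $T=\ell/200$ now gives
$$W_1(\Pi\Gamma,\Pi\Gamma')\le\frac{Cm}\ell+52\Big(\frac{26e}{200}\Big)^\ell+\frac{e^T}T\,\ell^{\ell/2}\,13^{\ell+1}\,C^\ell\ell^{-3\ell/2}\le\frac{C'm}\ell.$$
This proves (a). ∎

## 5. The upper bound in Theorem 1

Put $\kappa=\min(k,\lfloor L\rfloor)$. Since $L=o(\log n)$, we have $C^\kappa=n^{o(1)}$ for every constant $C$, uniformly in $k$.

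**Lemma 10.** Let $\gamma,\gamma'\in\mathcal G_{k,d}$ and $0\le\delta\le n^{-1/3}$. Suppose $\|M_j(\gamma-\gamma')\|\le\kappa^{j/2}\delta$ for all $j\le2\kappa-1$. Then
$$W_1(\gamma,\gamma')\le\begin{cases}Ck^{-1/2}\delta^{1/(2k-1)},&k\le L,\\ C\rho(k,d,n),&k>L.\end{cases}$$

*Proof.* By taking a limit we may assume $\delta>0$. We first show that
$$W_1(\gamma,\gamma')\le C\min\{d,\log(ek/\kappa)\}/\kappa.\tag{6}$$
This is trivial if $\kappa<20$. Otherwise let $\ell=\lfloor\kappa/10\rfloor$. Since $n\ge\kappa^\kappa$, we have $\Delta_\ell(\gamma-\gamma')\le\kappa^{\ell/2-\kappa/3}\le\ell^{-2\ell}$, and Theorem 2(a) gives (6).

If $k>L$, then $\kappa\ge L/2$ and (6) proves the claim. If $k\le L$, put $t=\sqrt k\,\delta^{1/(2k-1)}$. The required bound $Ct/k$ follows from Theorem 2(b) when $t\le1$, and from (6) when $t>1$. ∎

**Hermite tensors.** In dimension $d'$, let $Z,Z'$ be independent standard Gaussian vectors. Define the real tensor $\mathsf H_j(x)=\mathbb E(x+i\tau Z')^{\otimes j}$. The law of $Z+iZ'$ is invariant under multiplication by unit complex numbers, so $\mathbb E\,\mathsf H_j(u+\tau Z)=u^{\otimes j}$. For $X\sim P_\gamma$ and $j\ge1$, Jensen's inequality and the moments of the chi-square distribution give
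$$\mathbb E\,\mathsf H_j(X)=M_j(\gamma),\qquad\mathbb E\|\mathsf H_j(X)\|^2\le\mathbb E(|X|^2+\tau^2|Z'|^2)^j\le(C(d'+j))^j.\tag{7}$$

For a symmetric unit tensor $A$ and $|u|\le1$, binomial expansion and Hermite orthogonality give the dimension-free bound
$$\mathbb E\langle A,\mathsf H_j(u+\tau Z)\rangle^2=\sum_{a=0}^j\binom ja^2a!\,\tau^{2a}\|A(u^{\otimes(j-a)},\cdot)\|^2\le(Cj)^j.$$
Let $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. Cauchy–Schwarz gives $|\mathbb E_Pf-\mathbb E_Qf|\le H(P,Q)(2\mathbb E_Pf^2+2\mathbb E_Qf^2)^{1/2}$. Taking $f=\langle A,\mathsf H_j\rangle$ and maximizing over $A$ yields
$$\|M_j(\gamma-\gamma')\|\le(Cj)^{j/2}H(P_\gamma,P_{\gamma'}).\tag{8}$$

We now construct the estimator. We may assume that $d\le n$ and that $n$ exceeds a constant depending on $R$, since otherwise the claimed bound is of order one. Take two disjoint subsamples of size $n'=\lfloor n/2\rfloor$.

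**Projection.** If $d\le k$, skip this step. Otherwise use principal components, as in [DWYZ]. Let $\Sigma=M_2(\Gamma)$, and compute $\hat\Sigma=\frac1{n'}\sum_iX_iX_i^\top-\tau^2I$ from the first subsample. Sub-Gaussian covariance estimation [V, Theorem 4.7.1] gives $\mathbb E\|\hat\Sigma-\Sigma\|_{\rm op}\le C\sqrt{d/n}$.

Let $\hat\Pi$ project onto the top $k$ eigenvectors of $\hat\Sigma$. Let $\Pi_0$ be a rank-$k$ orthogonal projection that fixes the atoms of $\Gamma$. Then
$$\int|u-\hat\Pi u|^2d\Gamma=\operatorname{tr}((\Pi_0-\hat\Pi)\Sigma)\le\operatorname{tr}((\Pi_0-\hat\Pi)(\Sigma-\hat\Sigma))\le2k\|\hat\Sigma-\Sigma\|_{\rm op}.$$
Hence $\mathbb EW_1(\Gamma,\hat\Pi\Gamma)\le C\sqrt k\,(d/n)^{1/4}$.

Condition on the first subsample and project the second. In either case we now have $n'$ independent samples from $P_\gamma$, where $\gamma\in\mathcal G_{k,d'}$ and $d'=\min(k,d)$. It suffices to estimate $\gamma$ with risk at most $C(\rho(k,d,n)+n^{-1/4})$.

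**Case 1: $d'\le L$.** Then $d'\le\kappa$. Let $\tilde M_j$ be the sample mean of $\mathsf H_j$. Choose $\hat\gamma$ in the compact set $\mathcal G_{k,d'}$ to minimize
$$\max_{1\le j\le2\kappa-1}\kappa^{-j/2}\|M_j(\hat\gamma)-\tilde M_j\|.$$
Let $\delta$ be twice the value of this objective at $\gamma$. Then $\|M_j(\hat\gamma-\gamma)\|\le\kappa^{j/2}\delta$ for $j\le2\kappa-1$. By (7), $\mathbb E\delta^2\le C^\kappa/n$. Therefore
$$\mathbb P(\delta>n^{-1/3})\le C^\kappa n^{-1/3}\le Cn^{-1/4}.$$
On the complementary event, apply Lemma 10. If $k>L$, this gives the required risk directly. If $k\le L$, use also Jensen's inequality:
$$\mathbb E\,\delta^{1/(2k-1)}\le(C^k/n)^{1/(4k-2)}\le Cn^{-1/(4k-2)}.$$

**Case 2: $d'>L$.** Then $k,d>L$. If $k>e^L$, we have $\rho\ge1/2$ and there is nothing to prove. So assume $k\le e^L=n^{o(1)}$.

Discretizing atoms and weights gives an $n^{-2}$-net $\mathcal F\subset\mathcal G_{k,d'}$ for $W_1$, with $\log|\mathcal F|\le Ck^2\log n=n^{o(1)}$. Let $\hat\gamma$ maximize the likelihood over $\mathcal F$, and let $\gamma_0\in\mathcal F$ be nearest to $\gamma$. Since $\mathrm{TV}(P_\gamma,P_{\gamma_0})\le CW_1(\gamma,\gamma_0)$, the laws of the sample under $\gamma$ and $\gamma_0$ differ by at most $C/n$ in total variation.

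Under $\gamma_0$, a given $\gamma'$ has likelihood at least that of $\gamma_0$ with probability at most $\exp(-n'H^2(P_{\gamma'},P_{\gamma_0})/2)$. This is Markov's inequality for the square root of the likelihood ratio. A union bound over $\mathcal F$ shows that, under $\gamma$,
$$H(P_{\hat\gamma},P_{\gamma_0})\le n^{-2/5}\quad\text{with probability at least }1-C/n.$$
On this event, (8) shows that Lemma 10 applies to $\hat\gamma$ and $\gamma_0$ with $\delta=C^\kappa n^{-2/5}\le n^{-1/3}$. The risk is therefore at most $C\rho+C/n$. ∎

## 6. The lower bound in Theorem 1

### Measures with matching moments

**Proposition 11.** For every integer $1\le\kappa\le k$, there are $\Gamma,\Gamma'\in\mathcal G_{k,d}$ whose moments agree through degree $2\kappa-2$ and which satisfy
$$W_1(\Gamma,\Gamma')\ge c\,\omega/\kappa,\qquad\omega=\min\{\kappa,\ d,\ \log(ek/\kappa)\}.$$
The constant $c>0$ is absolute.

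*Proof.* Suppose first that $\omega<10$, and let $q=2\kappa-1$. Put mass $2^{1-q}\binom qi$ at the point $(i/q)e_1$ for $0\le i\le q$, using even $i$ for $\Gamma$ and odd $i$ for $\Gamma'$. Each measure has $\kappa$ atoms. Their moments of degree less than $q$ agree, and $W_1\ge1/q$.

Now suppose $\omega\ge10$, and put $m=\lfloor\omega/10\rfloor$. We place atoms on $8^m$ lines through the origin. Cancellation between the lines will remove the low-degree moments, and cancellation along each line will remove the rest.

*Between the lines.* By comparing volumes, the unit ball of $\mathbb R^m$ contains a $\frac18$-separated set $Y$ with $|Y|=8^m$. The polynomials of degree at most $2m$ form a space of dimension $\binom{3m}m<8^m$. So some signed measure $\alpha$ on $Y$ with $|\alpha|(Y)=1$ annihilates all of them. (Counting arguments for moment matching in logarithmic dimension also appear in [RV].)

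*Along a line.* Let $\mathcal E$ be the distance in $C[-1,1]$ from the function $s$ to $\operatorname{span}\{s^j:2m<j\le2\kappa\}$. Put $b=m/\kappa\le1/10$ and $a=e^{-5}b$. We claim that $\mathcal E>a/2$. This is an estimate for incomplete polynomials in the spirit of Lorentz [Lo].

Suppose instead that $\mathcal E\le a/2$. The odd part of a best approximant has the form $sQ(s^2)$, where $\deg Q\le\kappa$ and $Q$ vanishes to order at least $m$ at zero. It satisfies $|Q-1|\le1/2$ on $[a^2,1]$.

The map $w=(1+a^2-2z)/(1-a^2)$ sends $[a^2,1]$ onto $[-1,1]$. For complex $|z|\le b^2$ we have $|w-1|\le6b^2$. Bernstein's bound on the growth of a polynomial off an interval gives
$$|Q(z)|\le\tfrac32\max_\pm\big|w\pm\sqrt{w^2-1}\big|^\kappa\le\tfrac32(1+8b)^\kappa\le\tfrac32e^{8m}.$$
The Schwarz lemma then gives $|Q(a^2)|\le\frac32e^{8m}(a/b)^{2m}=\frac32e^{-2m}<\frac12$, a contradiction.

By duality and Carathéodory's theorem, there is a signed measure $\beta$ on at most $2\kappa+1$ points of $[-1,1]$ with
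$$|\beta|([-1,1])\le1,\qquad\int s\,d\beta=\mathcal E,\qquad\int s^jd\beta=0\quad(2m<j\le2\kappa).$$

*The pair.* Let $\sigma$ be the image of $\beta\otimes\alpha$ under $(s,y)\mapsto\frac s2(1,y)\in\mathbb R^{m+1}\subset\mathbb R^d$. The measure $\alpha$ makes the moments of degree at most $2m$ vanish, and $\beta$ does the same for degrees $2m+1,\dots,2\kappa$.

Add equal masses at the origin to $\sigma_+$ and $\sigma_-$ to obtain probability measures $\Gamma,\Gamma'$. Each has at most $(2\kappa+1)8^m+1$ atoms. This is at most $k$ because $\log(k/\kappa)\ge9m$.

Define $f(\frac s2(1,y))=s\operatorname{sgn}\alpha(\{y\})$, so that $\int f\,d\sigma=\mathcal E$. For $x=\frac s2(1,y)$ and $x'=\frac{s'}2(1,y')$, we have $|s-s'|\le2|x-x'|$. If $y\ne y'$, then also
$$|s'|/8\le|s'||y-y'|\le|sy-s'y'|+|s-s'|\le4|x-x'|.$$
So $f$ is 66-Lipschitz on the union of the lines. Hence $W_1(\Gamma,\Gamma')\ge\mathcal E/66\ge c\,\omega/\kappa$. ∎

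Taking $\kappa=\ell$ shows that Theorem 2(a) is sharp, even when the moments agree exactly. Taking $\kappa=k$ and dilating by $t/2$ shows that Theorem 2(b) is sharp.

### The term $\rho$

We use the two-point argument of [WY]. Let $\kappa=\min(k,\lfloor L\rfloor)$ and $q=2\kappa-1$. Dilate the pair of Proposition 11 by
$$t=c_0\sqrt\kappa\,n^{-1/(2q)}\le c_0,$$
where $c_0\le1$ is a small constant. Call the dilated pair $\Gamma,\Gamma'$.

To bound the divergence, translate both measures so that $\Gamma'$ has mean zero. They then lie in the ball of radius $2t$. Let $\varphi$ be the density of $N(0,\tau^2I)$. By Jensen's inequality, $P_{\Gamma'}$ has density at least $e^{-2R^2}\varphi$. Moreover
$$\int\frac{\varphi(z-x)\varphi(z-y)}{\varphi(z)}dz=e^{R^2\langle x,y\rangle}.\tag{9}$$
Consequently, for small $c_0$,
$$\chi^2(P_\Gamma\|P_{\Gamma'})\le e^{2R^2}\sum_{j\ge q}\frac{R^{2j}\|M_j(\Gamma-\Gamma')\|^2}{j!}\le4e^{2R^2}\sum_{j\ge q}\frac{(2Rt)^{2j}}{j!}\le\Big(\frac{Ct^2}q\Big)^q\le\frac1n.$$
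The $n$-fold products therefore have total variation distance at most $\frac12\sqrt{e-1}<\frac23$. Le Cam's inequality gives $\mathcal R\ge c\,t\,\omega/\kappa$.

If $k\le L$, this is $ck^{-1/2}n^{-1/(4k-2)}$. If $k>L$, then $n\le(\kappa+1)^{2\kappa+1}$, so $t\ge c$, while $\omega/\kappa\ge\min(1,\rho)$. In both cases
$$\mathcal R(k,d,n)\ge c\min\{1,\rho(k,d,n)\}.\tag{10}$$

### The high-dimensional term

Let $d_0$ be a large absolute constant. If $d\le d_0$, the term $\sqrt{\min(k,d)}(d/n)^{1/4}$ is $O(n^{-1/4})$. This case is covered by (10), which gives $\mathcal R(k,d,n)\ge\mathcal R(2,d,n)\ge cn^{-1/6}$.

Suppose $d>d_0$, and put $s=\lfloor\min(k,d)/2\rfloor\ge1$. For $0<t\le1$ and unit vectors $v_1,\dots,v_s$, let
$$\Gamma_v=\frac1{2s}\sum_{i=1}^s(\delta_{tv_i}+\delta_{-tv_i}).$$
Call $v$ *good* if $\sum_{i,j}\langle v_i,v_j\rangle^2\le4s$. For independent uniform $v_i$, this sum has mean at most $2s$. So $v$ is good with probability at least $1/2$. By (9), every good $v$ satisfies
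$$\chi^2(P_{\Gamma_v}\|P_{\delta_0})=\frac1{s^2}\sum_{i,j}\big(\cosh(R^2t^2\langle v_i,v_j\rangle)-1\big)\le\frac{Ct^4}s.$$

Fix $v'$, and let $E$ be the span of its vectors, so $\dim E\le d/2$. Then
$$W_1(\Gamma_v,\Gamma_{v'})\ge\frac ts\sum_i\operatorname{dist}(v_i,E).$$
Concentration on the sphere gives $\mathbb P(\operatorname{dist}(v_i,E)\le1/2)\le2e^{-cd}$. If $W_1(\Gamma_v,\Gamma_{v'})<t/4$, at least $s/2$ of these independent events occur. That has probability at most $2^s(2e^{-cd})^{s/2}\le e^{-c'sd}$.

Hence a maximal $t/4$-separated family of measures $\Gamma_v$ with $v$ good has $J\ge\frac12e^{c'sd}$ members. Since $\mathrm{KL}\le\chi^2$, Fano's inequality gives
$$\mathcal R\ge ct\Big(1-\frac{Cnt^4/s+\log2}{\log J}\Big).$$
Take $t=\min\{1,c_1\sqrt s\,(d/n)^{1/4}\}$. For $c_1$ small and $d_0$ large, the bracket is at least $1/2$. Thus
$$\mathcal R(k,d,n)\ge c\min\{1,\sqrt{\min(k,d)}\,(d/n)^{1/4}\}.$$
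Together with (10) and Section 5, this proves Theorem 1. ∎
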